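# Complex Almeida–Thouless eigenvalues at every order of replica symmetry breaking in the fermionic Ising spin glass and the Ghatak–Sherrington model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the replica-diagonal stability of the fermionic Ising spin glass and of the equivalent $S=1$ Ghatak–Sherrington model, for any number $k$ of replica symmetry breaking steps and for the exact Parisi solution. Complex eigenvalues of the Almeida–Thouless matrix occur for every $k$, as conjectured by Feldmann and Oppermann. Near the tricritical point we obtain them to leading order and determine the region they occupy. In the exact solution they occur at every chemical potential below the tricritical value, including half filling. We also settle their interpretation: there is at most one complex pair, and its presence implies strict stability against replica-diagonal fluctuations.

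## 1. Introduction and the two models

When the sites of a mean-field spin glass may be nonmagnetic, the density of magnetic sites becomes a second order parameter. It is the diagonal element $\tilde q$ of the replica matrix, and its coupling to the spin glass order produces tricritical behavior.

Two extensions of the Sherrington–Kirkpatrick (SK) model [1] are of this kind. The fermionic Ising spin glass (ISG$_f$) [2] has the Hamiltonian
$$\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\mu\sum_i(n_{i\uparrow}+n_{i\downarrow}),\qquad \sigma_i=n_{i\uparrow}-n_{i\downarrow},\tag{1}$$
with independent centered Gaussian couplings of variance $1/N$. The Ghatak–Sherrington (GS) model [3] is
$$\mathcal H=-\sum_{i<j}J_{ij}S_iS_j+D\sum_iS_i^2,\qquad S_i=0,\pm1.\tag{2}$$
At inverse temperature $\beta=1/T$, the two partition functions agree up to a trivial factor if [4]
$$e^{\beta D}=2\cosh\beta\mu .\tag{3}$$
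The line of continuous transitions is
$$D_c(T)=\tfrac12-T\lambda_c(T),\qquad \lambda_c(T)=\ln\frac{T}{2(1-T)}.\tag{4}$$
It ends at the tricritical point $T=1/3$, $\mu_{tc}=\frac13\operatorname{arcosh}(2e^{3/2})\approx0.961$.

In the ordered phase, the replica-diagonal eigenvalues of the de Almeida–Thouless (AT) matrix [5] can be complex. Feldmann and Oppermann [4] found numerically that they survive one step of replica symmetry breaking (RSB). They conjectured that this holds at every order, and left its meaning for stability open.

Section 2 sets up the saddle points at arbitrary order. Section 3 answers the stability question, and Section 4 proves the conjecture for every $k\le\infty$. Section 5 shows that, for the exact solution and all large $k$, complex eigenvalues occur at every $|\mu|<\mu_{tc}$. No numerical solution is used.

## 2. Saddle points at arbitrary order of RSB

A $k$-step ansatz has overlaps $q_1>\dots>q_{k+1}\ge0$ and break points $1=m_0>m_1>\dots>m_{k+1}=0$. We encode it in the measure
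$$\zeta=\sum_i(m_{i-1}-m_i)\,\delta_{\beta^2q_i}.$$
For $k=\infty$, $\zeta$ is any compactly supported probability measure on $[0,\infty)$. Put $x(t)=\zeta([0,t])$, $r=\max\operatorname{supp}\zeta$ and $q=T^2r$.

Primes denote $y$-derivatives and dots $t$-derivatives. Let $\Phi(t,y)$ solve
$$\dot\Phi=-\tfrac12(\Phi''+x\Phi'^2),\qquad \Phi=\ln(1+g_t\cosh y)\ \text{ for }t\ge r,\qquad g_t=2e^{\lambda-t/2},\tag{5}$$
and write $g=g_r$. The replica free energy is
$$\beta f=\frac{\beta^2}{4}\tilde q^2-\mathcal P(\lambda,\zeta),\qquad \mathcal P=\Phi(0,0)+\frac{T^2}{4}\int t^2d\zeta,\qquad \lambda=\frac{\beta^2}{2}\tilde q-\beta D .\tag{6}$$
For $k=1$ this is the expression of Ref. [4], up to a term independent of the order parameters.

We use the standard calculus of the Parisi equation [6,7], which needs only a smooth convex boundary value with bounded derivatives. For bounded $r$, the derivatives of $\Phi$ in $y$ and $\lambda$ are bounded uniformly in $\zeta$. They, and the averages introduced next, depend continuously on $\lambda$ and on $\zeta$ in the weak topology.

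Let $u=\Phi'$, $C=\Phi''$, $n=\partial_\lambda\Phi$ and $v=1-n$. Write $\langle\cdot\rangle_t$ for the average over the local field $X_t$, where $dX=xu\,dt+dW$ and $X_0=0$. With $\mathcal D=\partial_t+\frac12\partial_y^2+xu\,\partial_y$ we have $\partial_t\langle w\rangle_t=\langle\mathcal Dw\rangle_t$ and
$$\mathcal Du=\mathcal Dn=0,\qquad \mathcal DC=-xC^2,\qquad \mathcal DC'=-3xCC',\qquad \mathcal Dn'=-xCn'.\tag{7}$$
Thus $p=\langle n\rangle_t$ is independent of $t$. The function $\Gamma(t)=\langle u^2\rangle_t$ satisfies
$$\dot\Gamma=\langle C^2\rangle,\qquad \ddot\Gamma=\langle C'^2-2xC^3\rangle,\qquad \dddot\Gamma=\langle C''^2-12xCC'^2+6x^2C^4\rangle,\tag{8}$$
the last identity holding where $x$ is constant.

For $t\ge r$ everything is explicit:
$$v=\frac1{1+g_t\cosh y},\quad C=n-u^2=v[1+(g_t^2-1)v],\quad n'=uv,\quad C'=-u(2C-v).\tag{9}$$
If $g_t\le\frac12$, then $C\le\frac13$, strictly when $g_t<\frac12$. If $g_t\ge\frac12$, then $C$ decreases in $|y|$.

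For $t\le r$, the maximum principle gives $0<C\le n-u^2$, and $u,n'>0$ for $y>0$. If $g\ge\frac12$, it also gives $C'\le0$ for $y\ge0$, and hence $C\le n(t,0)\le p$. Finally, $Y=C'+2\kappa uC$ obeys
$$\mathcal DY=(2\kappa-3x)CY-4\kappa(\kappa-x)uC^2 .\tag{10}$$
So the bound $-C'\le2\kappa uC$ on $y\ge0$ propagates from $t=r$ to smaller $t$, provided $x\le\kappa$ on $[0,r)$. By (9) it always holds with $\kappa=1$.

The first variation of $\mathcal P$, derived in Section 3, is
$$\delta\mathcal P=p\,\delta\lambda+\tfrac12\int U\,d(\delta\zeta),\qquad U(t)=\int_0^t(T^2s-\Gamma(s))\,ds .\tag{11}$$
Let $G_k(\lambda)$ be the minimum of $\mathcal P(\lambda,\cdot)$ over measures with at most $k+1$ atoms, or over all measures if $k=\infty$. We call $(\lambda,\zeta)$ a **$k$-step state** if $\zeta$ is a minimizer.

On the support of a state, $U$ is constant and $\Gamma(t)=T^2t$; in particular $r\le\beta^2$. A state therefore solves the saddle-point equations for $\tilde q$, the $q_i$ and the $m_i$, with $\tilde q=p$, at the anisotropy
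$$D(\lambda,\zeta)=\frac p{2T}-T\lambda .\tag{12}$$
It is an **equilibrium state** at $(T,D)$ if $\lambda$ maximizes
$$h_k(\lambda)=G_k(\lambda)-T^2(\lambda+\beta D)^2 .\tag{13}$$
The one-sided derivatives of $h_k$ have the form $2T[D(\lambda,\zeta)-D]$, with $\zeta$ a minimizer. In equilibrium, $D$ therefore equals (12) if the minimizer is unique, and otherwise lies between two values of (12).

For $k=\infty$ we use the control representation [6,7]. For any $R\ge r$,
$$\Phi(0,0)=\max_\alpha E\Big[\Phi\Big(R,W_R+\int_0^Rx\alpha\,dt\Big)-\tfrac12\int_0^Rx\alpha^2dt\Big],$$
with the maximum over bounded adapted controls attained at $\alpha=u(t,X_t)$. It shows that $\mathcal P$ is jointly convex.

The minimizer is unique, by the argument of Ref. [7]. Two minimizers would require $\int(x_1-x_2)u(t,X_t)\,dt=0$ almost surely for the process of their midpoint. Since $du=C\,dW$ with $C>0$, this forces $x_1=x_2$. Thus the exact state is continuous in $(T,\lambda)$, and $p=dG_\infty/d\lambda$ is nondecreasing.

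Panchenko [8] proved that the thermodynamic limit of the GS model is
$$-\beta f=\sup_{\tilde q\in[0,1]}\ \inf_{\lambda,\zeta}\big[\mathcal P-\tilde q(\lambda+\beta D)+\beta^2\tilde q^2/4\big],$$
with $\zeta$ supported in $[0,\beta^2\tilde q]$. The constraint is inactive because $\Gamma\le p$, and Legendre duality gives $-\beta f=\max h_\infty$. So $k=\infty$ is the exact solution.

The paramagnet $\zeta=\delta_0$ can be a state only if $p\le T$, that is $\lambda\le\lambda_c$; otherwise moving its atom lowers $\mathcal P$. Conversely, let $T\ge\frac13$ and $p\le T$. Then $C\le\max(p,\frac13)$ gives $\dot\Gamma(t)<T^2$ for $t>0$, so $\delta_0$ is the minimizer for every $k$. In this range $d^2h_k/d\lambda^2=p(1-p)-2T^2$ is negative, except at the tricritical point. Consequently such states have $D(\lambda,\delta_0)\ge D_c(T)$.

**Lemma 1.** *If a $k$-step state has $g\ge\frac12$, then for all $\eta>0$*
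$$h_k(\lambda+\eta)<h_k(\lambda)+2T\eta\,[D(\lambda,\zeta)-D].$$

*Proof.* Translate $\zeta$ by $2\eta$ and $\lambda$ by $\eta$. The new value of $\Phi(0,0)$ is $E\Phi(0,W_{2\eta})$. This is smaller than $\Phi(0,0)+\eta C(0,0)$, because $C$ decreases in $|y|$. By (7),
$$C(0,0)=\langle C\rangle_r+\int_0^rx\dot\Gamma\,dt=p-T^2\int t\,d\zeta .$$
Hence $G_k(\lambda+\eta)<G_k(\lambda)+p\eta+T^2\eta^2$. ∎

The next lemma follows the strategy of Zhou [9] and Lopatto [10], who exclude gaps in the SK model through the shape of $\dot\Gamma$. The curvature bound on the field distribution also appears in Ref. [10]. Their theorems concern two-valued spins, so we prove the version needed here.

**Lemma 2.** *Suppose $U$ attains its global minimum at every point of $\operatorname{supp}\zeta$, and $r>0$. If $r<\frac1{13}$, or if $g\ge\frac12$ and $rp\le\frac12$, then $\operatorname{supp}\zeta=[0,r]$ and $\dot\Gamma=T^2$ on this interval.*

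*Proof.* By Girsanov's formula, the density of $X_t$ is proportional to
$$e^{x(t)\Phi(t,y)-y^2/2t}\;E\exp\Big[-\int_{[0,t]}\Phi\big(s,\tfrac st y+\mathsf b_s\big)\,d\zeta(s)\Big],$$
where $\mathsf b$ is a Brownian bridge. The last factor is even and log-concave by Prékopa's theorem [11]. So $\Sigma=-\partial_y\ln(\text{density})$ satisfies $\Sigma'\ge1/t-xC$, and $\Sigma\ge y/t-xu$ for $y\ge0$.

We claim that $\dddot\Gamma>0$ on every open interval in $(0,r)$ where $x$ is constant. If $t<\frac1{13}$, then $\Sigma'\ge1/t-1>12$. The Brascamp–Lieb variance inequality [11], applied to the odd function $C'$, gives $\langle C''^2\rangle>12\langle C'^2\rangle$. Since $C\le1$, the claim follows from (8).

In the second case, $u\le py$ gives $\Sigma\ge u\ge|C'|/2C$ for $y\ge0$. Put $I=\langle CC'^2\rangle$ and $J=\langle C^4\rangle$. Integrating by parts,
$$-\langle C''C^2\rangle=2I-\langle\Sigma C'C^2\rangle\ge\tfrac52I .$$
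The Cauchy–Schwarz inequality then yields
$$\dddot\Gamma\ge\frac{25I^2}{4J}-12xI+6x^2J=\frac{I^2}{4J}+\frac{6(I-xJ)^2}{J}>0 .$$

On the support, $\dot U=0$ and $\ddot U\ge0$. Across a gap, $\ddot U=T^2-\dot\Gamma$ would be strictly concave, hence positive inside, so $\dot U$ could not vanish at both ends.

If the support began at $s>0$, then $x=0$ and $\ddot\Gamma>0$ on $(0,s)$. Again $\ddot U>0$ there, which contradicts $\dot U(0)=\dot U(s)=0$. ∎

## 3. Replica-diagonal stability

The complex eigenvalues were first met in replica-symmetric calculations [12–14]. Lage and de Almeida [12] proposed conditions that include $\partial^2f/\partial\tilde q^2>0$, and found this one violated at low temperature. Mottishaw and Sherrington [13] suspected that the Parisi solution would have a real spectrum.

Later authors took positive real parts as the stability criterion [15,16]. Complex eigenvalues with negative real part have accordingly been read as an additional instability [17]. The full RSB equations have been solved numerically [18], but we know of no calculation of these eigenvalues beyond the one-step result of Ref. [4].

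For $k$ steps, the AT analysis reduces to the matrix [4]
$$\mathcal M_k=\operatorname{diag}\Big(1,\frac{-2}{m_0-m_1},\dots,\frac{-2}{m_k-m_{k+1}}\Big)\,\nabla^2_{(\tilde q,q_1,\dots,q_{k+1})}f .\tag{14}$$
We put it in a form that includes $k=\infty$.

Vary $(\lambda,x)$ along $(\lambda+\eta\alpha,\,x+\eta\,\delta x)$. Then $\psi=\partial_\eta\Phi$ satisfies $\mathcal D\psi=-\frac12\delta x\,u^2$, so
$$\psi=\alpha n+\int_t^\infty\delta x(s)\,\psi_s\,ds,\qquad \psi_s(t,y)=\tfrac12E[u(s,X_s)^2\mid X_t=y].$$
This gives (11). Differentiating again, $\mathcal D\,\partial_\eta\psi=-x\psi'^2-2\,\delta x\,u\psi'$. The second variation of $\mathcal P$ is therefore $A\alpha^2+2\alpha\int B\,\delta x+\iint K\,\delta x\,\delta x$, where
$$\begin{aligned}
A&=\langle nv\rangle_r+\int_0^rx\langle n'^2\rangle_t\,dt=p(1-p)-\int_0^r(1-x)\langle n'^2\rangle_t\,dt,\\
B(s)&=\langle un'\rangle_s+\int_0^sx\langle n'\psi_s'\rangle_t\,dt,\\
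K(s_1,s_2)&=\langle u\psi_{s_2}'\rangle_{s_1}+\int_0^{s_1}x\langle\psi_{s_1}'\psi_{s_2}'\rangle_t\,dt\qquad(s_1\le s_2),
\end{aligned}\tag{15}$$
and $K$ is symmetric. The function $\psi_s'$ solves the same equation as $n'$ and equals $uC$ at $t=s$. Hence all terms of $B$ and $K$ are nonnegative. Both functions are positive for positive arguments and vanish when an argument is zero.

Now displace the points of a state by $t\mapsto t+\eta\varphi(t)$, with $\varphi$ smooth and $\eta\varphi(0)\ge0$. Then $\delta x=-\varphi\,\zeta$ to first order, and $\dot U=0$ on the support. With the scalar product $(\cdot,\cdot)$ of $L^2(\zeta)$, the change of $\mathcal P$ is
$$\eta\alpha p+\frac{\eta^2}{2}\Big[A\alpha^2-2\alpha(B,\varphi)+\frac{T^2}{2}(\varphi,L\varphi)\Big]+o(\eta^2),\qquad L=\Lambda+2\beta^2K .\tag{16}$$
Here $\Lambda$ is multiplication by the replicon $1-\beta^2\dot\Gamma(t)$, and $K$ acts as an integral operator on $L^2(\zeta)$. Since $\zeta$ is a minimizer, $L\ge0$.

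Insert (16) into (6) and put $\delta q=\sqrt2\,\chi$. The second variation of $f$ becomes
$$\beta\big[a\,\delta\tilde q^2+2\,\delta\tilde q\,(b,\chi)-(\chi,L\chi)\big],\qquad a=\frac12-\frac{\beta^2}{4}A,\quad b=\frac{\beta^2}{\sqrt2}B .$$
The diagonal factor in (14) corresponds to the indefinite metric $\delta\tilde q^2-\|\chi\|^2$. So $\mathcal M_k$ is similar to $\beta\mathcal N$, with
$$\mathcal N=\begin{pmatrix}a&(b,\cdot)\\-b&L\end{pmatrix}.\tag{17}$$
For $k=\infty$ this defines the replica-diagonal operator. The non-real spectrum of $\mathcal N$ consists of the non-real zeros of
$$F(z)=a-z+(b,(L-z)^{-1}b).\tag{18}$$

Define the stiffness
$$\sigma=\lim_{s\uparrow0}F(s)=a+\sup_\chi\,[2(b,\chi)-(\chi,L\chi)].$$
For finite $k$ and $L>0$, $\beta\sigma$ is the curvature of $f$ in $\tilde q$ when the $q_i$ follow their saddle point at fixed $m_i$. In that case (6) gives the density response $-\partial\tilde q/\partial D=T(\sigma^{-1}-2)$.

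**Theorem 1.** *For every $k\le\infty$ and every $k$-step state, $\mathcal N$ has at most one pair $z,\bar z$ of non-real eigenvalues. If it has one, then*
$$\sigma\ge\frac{|z|^2}{\|L\|}>0,\tag{19}$$
*and $\lambda$ is a strict local maximum of $h_k$ at $D=D(\lambda,\zeta)$. This holds whatever the sign of $\operatorname{Re}z$.*

The first assertion is an instance of Pontryagin's theorem on metrics with one square of opposite sign [19]. We include its short proof.

*Proof.* Let $\chi_z=(L-z)^{-1}b$, with the scalar product antilinear in its first argument. For zeros $z_1\ne\bar z_2$ of $F$, the resolvent identity gives $(\chi_{z_2},\chi_{z_1})=1$. In particular $\|\chi_z\|=1$ for a non-real zero.

Two zeros in the upper half plane thus have $\chi_{z_1}=\chi_{z_2}$, which forces $z_1=z_2$. In the same way, a real zero $z_2>\|L\|$ with $\|\chi_{z_2}\|\le1$ excludes all non-real zeros.

Let $\nu$ be the spectral measure of $L$ in the vector $b$, so that $\int d\nu(\ell)/|\ell-z|^2=1$. For $s<0$,
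$$F(s)=F(s)-F(z)=(z-s)\Big[1-\int\frac{d\nu}{(\ell-s)(\ell-z)}\Big]=|z-s|^2\int\frac{d\nu}{(\ell-s)|\ell-z|^2}.$$
Letting $s\uparrow0$ proves (19).

Finally, use (16) with $\alpha=1$ and $\varphi=2\sqrt2\,\chi$ as a trial variation:
$$h_k(\lambda+\eta)-h_k(\lambda)\le-2T^2\eta^2\,[a+2(b,\chi)-(\chi,L\chi)]+o(\eta^2).$$
Smooth $\chi$ with $\chi(0)=0$ suffice to approach $\sigma$, because a possible atom at $0$ decouples. They allow both signs of $\eta$. ∎

A complex pair therefore certifies that the state is stable against replica-diagonal fluctuations. The sign of $\sigma$ is also independent of normalization. Rescaling the diagonal fluctuation replaces $(a,b)$ by $(ca,\sqrt c\,b)$ and $\sigma$ by $c\sigma$, and Theorem 1 remains valid.

The criteria mentioned above do not characterize stability. Section 4 exhibits equilibrium states with $a<0$ and $\sigma>0$. They violate $\partial^2f/\partial\tilde q^2>0$, and for large $c$ they have a negative eigenvalue.

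## 4. Results near the tricritical point

Let $\theta=T-\frac13$ and $\rho=|\theta|+q$. All neighborhoods and error terms in this section are uniform in $k\le\infty$. Put
$$\vartheta_\pm=3\pm\frac{8\sqrt2}{3},\qquad \gamma=\frac{27}{8}\,\frac{2\vartheta_++1}{\vartheta_+^2}\approx1.07,$$
so that $\vartheta_-\approx-0.771$ and $\vartheta_+\approx6.771$.

**Theorem 2.**

*(a) For $(T,\lambda)$ near $(\frac13,\lambda_c(\frac13))$, a $k$-step state is ordered ($r>0$) exactly when $\lambda>\lambda_c(T)$. It then has exactly $k+1$ distinct levels, or support $[0,r]$ if $k=\infty$, and*
$$\lambda-\lambda_c=\tfrac92q\,(1+O(\rho)),\qquad D(\lambda,\zeta)=D_c(T)-\tfrac{27}{4}\theta q-\tfrac{27}{8}q^2+O(\rho^2q).\tag{20}$$

*(b) If $\theta/q$ stays in a compact subset of $(\vartheta_-,\vartheta_+)$ and $\rho$ is small, $\mathcal N$ has the non-real eigenvalues*
$$z_\pm=\frac98\Big[\theta+\frac73q\pm i\sqrt{\frac{128}{9}q^2-(\theta-3q)^2}\,\Big]+O(\rho^2).\tag{21}$$

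*(c) For each $\delta>0$ there is a neighborhood of the tricritical point in the $(T,D)$ plane in which every ordered equilibrium state has*

- *a non-real pair with positive real part, if $\theta\le0$ or $D\le D_c(T)-(\gamma+\delta)\theta^2$;*
- *a real spectrum, if $\theta>0$ and $D\ge D_c(T)-(\gamma-\delta)\theta^2$.*

*For $\theta\ge0$ and $D<D_c(T)$, all equilibrium states in this neighborhood are ordered.*

*Proof.* **Localization.** At the tricritical point, $\delta_0$ is the unique minimizer, and $\Gamma(t)<T^2t$ for $t>0$. Every state satisfies $\mathcal P(\lambda,\zeta)\le\mathcal P(\lambda,\delta_0)$. As $(T,\lambda)$ approaches this point, $\zeta$ therefore tends to $\delta_0$ uniformly in $k$. Since $\Gamma(r)=T^2r$, also $r\to0$.

At the tricritical $(T,D)$, the paramagnetic formulas and Lemma 1 show that $\lambda_c$ is the unique maximizer of $h_0$. All $h_k$ agree at $\lambda_c$, and $h_\infty\le h_k\le h_0$. Equilibrium values of $\lambda$ thus tend to $\lambda_c$, again uniformly in $k$.

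**Weight of the lower levels.** Let $r>0$. For a support point $s<r$, we have $U(s)=U(r)$ and $\dot U(s)=\dot U(r)=0$. Two integrations by parts give
$$\int_s^r(t-s)(r-t)\,\ddot\Gamma\,dt=0 .$$
By (8), and since $\langle C^3\rangle$ is bounded below,
$$x(r-)=O\Big(\sup_{t\le r}\langle C'^2\rangle_t\Big).\tag{22}$$
As $C'$ is odd, $\langle C'^2\rangle=O(r)$, so $\ddot\Gamma=O(r)$ on $[0,r]$. The mean of $\dot\Gamma$ over this interval is $T^2$. Hence $\dot\Gamma=T^2+O(r^2)$, and $C_0:=C(r,0)=g/(1+g)$ equals $T+O(r)$.

Now $C''(r,0)=C_0(1-3C_0)=O(\rho)$. So $C'=O(\rho|y|+|y|^3)$ and $\langle C'^2\rangle=O(\rho^2r)$. Repeating the argument gives
$$x(r-)=O(\rho^2r),\qquad \Lambda=O(\rho^2r^2)\ \text{on }[0,r],\qquad p-q=\langle C\rangle_r=T+O(\rho^2r^2).\tag{23}$$

**Part (a).** The drift of $X$ is $O(\rho^2r)|X|$, so $X_r$ may be treated as Gaussian to the order needed. The fourth $y$-derivative of $C(r,\cdot)$ at $0$ is $C_0(1-15C_0+30C_0^2)=-\frac29+O(\rho)$. Therefore
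$$T=C_0+\tfrac12C_0(1-3C_0)\,r-\tfrac1{36}r^2+O(\rho^2r),$$
which gives $C_0=T+\frac92\theta q+\frac94q^2+O(\rho^2q)$. Substituting into
$$\lambda=\ln\frac g2+\frac r2,\qquad D(\lambda,\zeta)=\frac{\langle C\rangle_r}{2T}-T\ln\frac g2$$
proves (20). In particular, ordered states have $\lambda>\lambda_c$. For such $\lambda$ the paramagnet is not a state.

If an ordered $k$-step state had at most $k$ atoms, we could add an atom anywhere. By (11), $U$ would then be globally minimal on the support. Lemma 2 would make the support an interval, a contradiction. For $k=\infty$, Lemma 2 applies directly.

**Part (b).** From (15), $K$ and $B$ are $O(r)$ on the support, and
$$K(r,r)=\tfrac13q+O(\rho q),\qquad B(r)=\tfrac23q+O(\rho q),\qquad A=p(1-p)+O(r^2).$$
Separate the normalized indicator of the top atom from the rest of $L^2(\zeta)$. The rest has weight $O(\rho^2r)$ by (23). In operator norm,
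$$\mathcal N=\begin{pmatrix}\frac94\theta-\frac34q&3\sqrt2\,q\\[2pt]-3\sqrt2\,q&6q\end{pmatrix}\oplus0\;+\;O(\rho^2).\tag{24}$$
The eigenvalues of the $2\times2$ block are the leading terms of (21). They are simple and at distance of order $\rho$ from the real axis, so they shift by $O(\rho^2)$.

**Part (c).** By (20), all states at the same $\lambda$ have the same $q$ up to a factor $1+O(\rho)$. The second formula in (20) therefore holds for the actual $D$ of an equilibrium state. Integrating the derivative of $h_k$ gives
$$0\le h_k(\lambda)-h_k(\lambda_c)=\frac{81}{4}\int_0^q\Big[\theta(q-s)+\frac{q^2-s^2}{2}\Big]ds+O(\rho^2q^2).$$
The integral equals $\frac12\theta q^2+\frac13q^3$, so $\theta\ge-\frac23q-O(\rho^2)$. Since $-\frac23>\vartheta_-$, part (b) applies whenever $\theta/q$ stays below $\vartheta_+$ by a fixed amount. Moreover $\operatorname{Re}z_\pm>0$.

If $\theta/q$ exceeds $\vartheta_+$ by a fixed amount, then (24) gives
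$$F(\|L\|+\|b\|)\ge a-\|L\|-2\|b\|=\tfrac94(\theta-\vartheta_+q)+O(\rho^2)>0 .$$
So $F$ has a real zero beyond $\|L\|+\|b\|$, where $\|\chi_z\|<1$. By the proof of Theorem 1, the spectrum is real.

Equation (20) maps $q=\theta/\vartheta_+$ to $D_c-D=\gamma\theta^2$, to leading order. The last assertion of (c) follows because paramagnetic states with $T\ge\frac13$ have $D\ge D_c$. ∎

This proves the conjecture of Ref. [4]. At every order of RSB, the ordered phase near the tricritical point has complex eigenvalues, except in a parabolic sliver along the critical line. The ordered side of the first-order line lies in the complex region, and there $a<0$ by (24).

## 5. Results at arbitrary filling

At half filling, the numerical calculations of Ref. [4] give complex eigenvalues for $0.53<T<0.61$ when $k=0$, and for $0.52<T<0.61$ when $k=1$. This lies outside the range of the preceding expansion. We now show that such a window exists in the exact solution.

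**Theorem 3.** *For every real $\mu$ with $|\mu|<\mu_{tc}$, there is a nonempty open interval of temperatures in $(\frac13,1)$ on which the exact equilibrium state of the ISG$_f$ is unique and $\mathcal N$ has a non-real pair with positive real part.*

*There is also a finite $k_0$, independent of $\mu$, such that for each $k\ge k_0$ all $k$-step equilibrium states have a non-real pair on a nonempty open interval of temperatures.*

The mechanism is a collision between the density mode and the highest eigenvalue of $L$. Until the last paragraph of this section, all states have $k=\infty$ and $T\ge\frac13$.

Call a state **marginal** if $r>0$ and $\dot\Gamma=T^2$ on $[0,r]$. Put
$$\epsilon_t=\beta^2\langle u^2C\rangle_t,\qquad \epsilon=\epsilon_r,\qquad \xi=q/T=Tr .$$
Call a state **regular** if it is paramagnetic, or if it is marginal with $\epsilon\le\frac15$ and $g\le\frac52$. For paramagnetic and marginal states define
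$$\Delta=a-\max_{\|\chi\|\le1}\big[2\beta^2(\chi,K\chi)+2(b,\chi)\big].\tag{25}$$
In the paramagnet, $\Delta=a$, which is positive for $T>\frac13$.

In a marginal state, $L=2\beta^2K$ is compact and has a positive kernel. Its highest eigenvalue $\ell_1$ has a nonnegative eigenvector, which is not orthogonal to $b$. So $F$ is strictly concave on $(\ell_1,\infty)$ and tends to $-\infty$ at both ends. At its maximum $\|\chi_z\|=1$, and completing the square in (25) gives
$$\Delta=\max_{z>\ell_1}F(z).\tag{26}$$

We compare different states by representing them all on $L^2[0,1]$ through the quantile function of $\zeta$. Then $K$ and $b$ depend continuously on the state in norm. Hence $\Delta$ is continuous.

**Lemma 3.** *A regular marginal state has $g\ge\frac12$, strictly if $T>\frac13$. It satisfies*
$$x(r-)\le1.28\,\epsilon,\qquad \tfrac27\big(1-e^{-7\xi/2}\big)\le\epsilon\le\xi\le0.35,\qquad 1+0.744\,\xi\le\frac pT\le1+\xi .\tag{27}$$
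*Moreover $\Delta<0$ if $\epsilon=\frac15$, and always*
$$\Delta\le\frac{3-\beta}{4}-0.9\,\epsilon .\tag{28}$$

*Proof.* The bound on $g$ follows from $\langle C^2\rangle_r=T^2$ and (9). So $C$ decreases in $|y|$. At $t=r$ we have $C/v\le\max(1,g)$, hence
$$v\ge\tfrac25C,\qquad |C'|\le\tfrac85|u|C .$$
Chebyshev's inequality for the oppositely ordered functions $u^2/C$ and $C$, with weight $C^2$, gives
$$\langle u^2C^2\rangle_t\le\epsilon_t\langle C^3\rangle_t\qquad(t\le r).$$

Marginality and (8) give the familiar relation $x=\langle C'^2\rangle/2\langle C^3\rangle$ on $[0,r)$ [20]. Letting $t\uparrow r$ yields $x(r-)\le1.28\,\epsilon\le0.256$.

We may now take $\kappa=\frac45$ in (10), so $|C'|\le\frac85|u|C$ for all $t\le r$. Consequently
$$\partial_t\langle u^2C\rangle=\langle C^3+2uCC'-xu^2C^2\rangle\ge\langle C^3\rangle\big(1-\tfrac72\epsilon_t\big).$$
Since $\langle C^3\rangle\ge T^3$, we have $\dot\epsilon_t\ge T(1-\frac72\epsilon_t)$ whenever $\epsilon_t\le\frac27$. Integration gives the lower bound on $\epsilon$ in (27). With $\epsilon\le\frac15$ it implies $\xi\le\frac27\ln\frac{10}{3}<0.35$.

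Next,
$$p-q=\langle C\rangle_r=T-T^2\int_0^rx\,dt\tag{29}$$
gives the bounds on $p$. Chebyshev's inequality also gives $\epsilon\le\beta^2q\langle C\rangle_r\le\xi$.

The top atom has mass $w\ge0.744$. By (15) and (9), $\beta^2K(r,r)\ge\epsilon$ and $\beta^2B(r)\ge\frac25\epsilon$. Taking for $\chi$ the normalized indicator of this atom,
$$\Delta\le a-2w\epsilon-\tfrac25\sqrt{2w}\,\epsilon .\tag{30}$$

We bound $a$ in two ways, starting from $A\ge\langle nv\rangle_r$. First, $nv\ge\frac25(C+u^2)C$ gives $a\le\frac12-\frac1{10}(1+\epsilon)$. At $\epsilon=\frac15$, therefore,
$$\Delta\le0.38-0.2976-0.0975<0 .$$
Second, $nv\ge Cv=C-C^2-u^2C$. Together with (29), this gives
$$a\le\tfrac14\big[3-\beta+r\,x(r-)+\epsilon\big].$$
Here $r\,x(r-)\le3\cdot0.35\cdot1.28\,\epsilon=1.344\,\epsilon$, while $2w\ge1.488$. Equation (30) now proves (28). ∎

**Lemma 4.** *A limit of regular states is regular. If $T>\frac13$, every state sufficiently near a regular state is paramagnetic or marginal. In both statements $r$, $g$ and $\epsilon$ vary continuously.*

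*Proof.* The first statement holds because $\dot\Gamma=T^2$ passes to the limit and the top atom keeps mass at least $0.744$.

For the second, we show that a regular state has $\dot\Gamma(t)<T^2$ for all $t>r$. For the paramagnet this was shown in Section 2. In the marginal case, suppose $\dot\Gamma(t)\ge T^2$ at some $t\ge r$. Then $g_t>\frac12$, and
$$T^2\le\langle C^2\rangle_t\le p\,\langle C\rangle_t=p\,(p-\Gamma(t)).$$
Since $p\le1.35\,T$, this gives $\Gamma(t)<0.61\,T$. Using (8), $|C'|\le\frac85|u|C$ and Chebyshev's inequality,
$$\ddot\Gamma\le\dot\Gamma\,(2.56\,\Gamma-2T)<0 .$$
Thus $\dot\Gamma$ falls below $T^2$ immediately after $r$ and cannot return.

It follows that $\Gamma(t)<T^2t$ for $t>r$. The supports of nearby states satisfy $\Gamma=T^2t$, so their upper ends tend to $r$.

If the given state is a paramagnet with $p<T$, then $\dot\Gamma(0)<T^2$, and nearby states are paramagnetic. Otherwise $g>\frac12$ and $rp\le0.35\cdot1.35<\frac12$. These inequalities persist, and Lemma 2 applies to the nearby ordered states. ∎

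**Lemma 5.** *The equilibrium state is unique if $T>1/\sqrt8$. It is also unique if $\frac13<T\le1/\sqrt8$ and some equilibrium state has $p\le\frac87T$.*

*Proof.* Since $\partial_\lambda^2\mathcal P=A\le\frac14$, the function $h_\infty$ is strictly concave for $T^2>\frac18$.

In the second case, increase $\lambda$ at fixed $T$, starting in the paramagnet. As long as $p\le\frac87T$, we have $g/(1+g)\le p<\frac12$, so $g<1$. For a regular marginal state, (27) also gives $\epsilon\le\xi\le1/(7\cdot0.744)<\frac15$. By Lemma 4, regularity is therefore never lost in this range.

Let $\lambda_1$ be the smallest maximizer of $h_\infty$. It has $p\le\frac87T$, because $p$ is nondecreasing. If $\lambda_1\ge\lambda_c$, then $g>\frac12$, and Lemma 1 excludes larger maximizers. If $\lambda_1<\lambda_c$, strict concavity on the paramagnetic interval and Lemma 1 at $\lambda_c$ do the same. ∎

*Proof of Theorem 3.* Fix $\mu$ and let $D$ be given by (3). A marginal equilibrium state has
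$$g=\frac{e^{\beta^2\langle C\rangle_r/2}}{\cosh\beta\mu},\qquad n(r,y)\ge\frac g{1+g},\qquad \langle Cn\rangle_r=T^2(1+\epsilon).$$
Hence $2\ln g\le(1+\epsilon)(1+1/g)$. For real $\mu$, the condition $\epsilon\le\frac15$ therefore implies $g<\frac52$.

Call a temperature *good* if its equilibrium state is unique and regular, with $\Delta\ge0$. All $T\ge1$ are good, since $\dot\Gamma<1$ forces the paramagnet. Let $T_1\ge\frac13$ be the infimum of the temperatures above which all are good.

Taking a subsequential limit from above gives a regular equilibrium state at $T_1$ with $\Delta\ge0$. Lemma 3 shows that it has $\epsilon<\frac15$ and, if marginal,
$$0.9\,\epsilon\le\tfrac14(3-1/T_1).$$
If $T_1=\frac13$, the state must be paramagnetic. This requires $D\ge D_c(\frac13)$, contrary to $|\mu|<\mu_{tc}$. So $T_1>\frac13$.

If $T_1\le1/\sqrt8$, the same inequality gives $\epsilon<0.05$. By (27), $\xi<0.06$ and $p<\frac87T_1$; the latter also holds for a paramagnet. In all cases, Lemma 5 makes the equilibrium state unique at $T_1$.

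Equilibrium states at nearby temperatures converge to this state. They are unique by Lemma 5, and regular by Lemma 4. By the definition of $T_1$, there are thus temperatures $T\uparrow T_1$ with $\Delta(T)<0$. Continuity gives $\Delta(T_1)=0$, so the state at $T_1$ is marginal.

By (26), $F$ has at $T_1$ a double zero $z_0>\ell_1>0$. Rouché's theorem gives two zeros near $z_0$ at nearby temperatures. When $\Delta(T)<0$, Eq. (26) prevents them from being real. They form a non-real pair with positive real part, which persists on an open interval of $T$.

It remains to treat finite $k$. Fix $(T,\mu)$ in such an interval, and let $(T_j,\mu_j)\to(T,\mu)$ and $k_j\to\infty$. Since $G_k\downarrow G_\infty$ locally uniformly, the $k_j$-step equilibrium states converge to the unique exact one. The operators $L$ are uniformly bounded. The moments $(b,L^ib)$ converge, being integrals of uniformly convergent continuous functions against powers of $\zeta$. Hence $F$ converges locally uniformly in the upper half plane, and its non-real zero persists by Hurwitz's theorem. This gives one $k_0$ for a neighborhood of each $\mu$, and so for each compact subset of $(-\mu_{tc},\mu_{tc})$. Theorem 2 covers all $k$ when $|\mu|$ is close to $\mu_{tc}$. ∎

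## 6. Conclusion

We reduced the replica-diagonal AT problem of the ISG$_f$ and the GS model, at any order of RSB, to the secular function (18). Complex eigenvalues occur at every order, which proves the conjecture of Feldmann and Oppermann. They also occur in the exact solution at every chemical potential below the tricritical value, so full RSB does not restore a real spectrum.

These eigenvalues never signal an instability. Their presence forces a positive stiffness $\sigma$, and it is the sign of $\sigma$, rather than that of individual real parts, that governs density fluctuations.

Our stability statement concerns the replica-diagonal sector only; a finite-step state may still be unstable against further RSB. Away from the tricritical point, we have neither estimated $k_0$ nor treated the orders below it. The second, low-temperature complex region found numerically in Ref. [4] also remains to be studied in the exact solution.
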